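\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQbar}{\overline{\QQ}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfQ}{\mathfrak{Q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title{Maximal fields with the Bogomolov property}
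\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A field of algebraic numbers has the Bogomolov property (B) if its positive Weil heights are bounded away from zero. We prove that there are fields which have (B) while none of their proper algebraic extensions do, settling a question raised by Grizzard. Every field with (B) in which infinitely many primes have ramification indices below a common bound lies in such a maximal field. We also show that the finite extensions which preserve (B) are always those avoiding some set of rational representations of the absolute Galois group. When this group is free of countably infinite rank, every set of nontrivial irreducible representations occurs, for a pseudo-algebraically closed field. The construction also answers a question of Pottmeyer on the ways in which (B) can be lost in a finite extension. The main tool is a height gap, with an absolute constant, for the elements of a highly ramified radical extension which are not monomials.
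\end{abstract}
\maketitle

\section{Introduction}\label{intro}

All fields of algebraic numbers below are subfields of $\QQbar \subseteq \CC$, and $h$ denotes the absolute logarithmic Weil height, with $h(0)=0$. Following Bombieri and Zannier \cite{BZ}, a field $K \subseteq \QQbar$ has the \emph{Bogomolov property} (B) if the positive values of $h$ on $K$ are bounded away from $0$. Grizzard \cite{Gri} introduced a relative version.

\begin{definition}
An extension $L/K$ inside $\QQbar$ is \emph{Bogomolov} if the positive values of $h$ on $L \setminus K$ are bounded away from $0$. We call $K$ a \emph{maximal (B) field} if $K$ has (B) and no field $L$ with $K \subsetneq L \subseteq \QQbar$ has (B).
\end{definition}

The main theorem of \cite{Gri} produces a nontrivial Bogomolov extension of any field which is finitely ramified above some prime. That paper asks for fields having no such extension, suggests looking among pseudo-algebraically closed (PAC) fields, and observes that an example with (B) would be a maximal (B) field.

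Zorn's lemma does not provide such a field. The union of a chain of fields with (B) need not have (B). If we fix the lower bound in advance, we obtain a field whose extensions violate that particular bound, but they may well satisfy a smaller one. Nevertheless we prove the following.

\begin{theorem}\label{exists}
There is a field $K \subseteq \QQbar$ such that
\begin{enumerate}
\item[(a)] every element of $K$ other than $0$ and $\pm 1$ has height greater than $1/6$, and
\item[(b)] every field $L$ with $K \subsetneq L \subseteq \QQbar$ contains elements of arbitrarily small positive height.
\end{enumerate}
One can take $K$ to be PAC.
\end{theorem}

\noindent The statement becomes false if $1/6$ is replaced by any number greater than $\log 2$; see Remark \ref{sharp}. We will obtain Theorem \ref{exists} from two more general results. The first shows that the construction can be started from a large class of fields, whether or not they have (B).

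\begin{definition}\label{light}
A field $F \subseteq \QQbar$ is \emph{lightly ramified} if there is an integer $e \geq 1$ such that, for infinitely many rational primes $q$, all ramification indices above $q$ in all number fields contained in $F$ divide $e$.
\end{definition}

\begin{theorem}\label{relative}
Every lightly ramified field $F$ has an algebraic extension $K$ such that all elements of $K \setminus F$ have height greater than $1/6$, and $K$ has no nontrivial Bogomolov extension. In particular, every lightly ramified field with (B) is contained in a maximal (B) field.
\end{theorem}

\noindent The last assertion applies to number fields, to the fields $\QQ(\mu_{p^\infty})$, and to the compositum $\QQ^{(d)}$ of all number fields of degree at most $d$. These have (B) by Northcott's theorem, \cite{AD} and \cite{BZ}, respectively.

Our second result concerns which extensions of a given field can retain (B). For a profinite group $\Phi$, let $\Irr(\Phi)$ be the set of isomorphism classes of \emph{nontrivial} irreducible representations of $\Phi$ over $\QQ$ with open kernel. We write $\rho^U$ for the space of vectors of $\rho$ fixed by a subgroup $U$, and $G_K$ for $\Gal(\QQbar/K)$. Relations between norms impose the following simple constraint.

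\begin{proposition}\label{constraint}
If $K$ has (B), then there is a set $\Sigma \subseteq \Irr(G_K)$ such that a finite extension $L$ of $K$ has (B) if and only if $\rho^{G_L} = 0$ for all $\rho \in \Sigma$.
\end{proposition}

\noindent For instance, a biquadratic extension of $K$ has (B) as soon as its three quadratic subextensions do. We show that for a free absolute Galois group there is no further constraint.

\begin{theorem}\label{realize}
Let $\Phi$ be the free profinite group of countably infinite rank, and let $\Sigma$ be any subset of $\Irr(\Phi)$. There are a PAC field $K \subseteq \QQbar$ and an isomorphism $\Phi \cong G_K$ such that
\begin{enumerate}
\item[(a)] every element of $K$ other than $0$ and $\pm1$ has height greater than $1/6$, and
\item[(b)] an algebraic extension $L$ of $K$ has (B) if and only if $L/K$ is finite and $\rho^{G_L} = 0$ for all $\rho \in \Sigma$.
\end{enumerate}
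\end{theorem}

\noindent The choice $\Sigma = \Irr(\Phi)$ gives Theorem \ref{exists}. Another choice gives a field with (B) which lies in no maximal (B) field (Example \ref{nomax}), so the last assertion of Theorem \ref{relative} needs some hypothesis beyond (B).

Let us place these results among earlier ones. Property (B) is known for the field $\QQ^{tr}$ of totally real numbers \cite{Sch}, for abelian extensions of number fields \cite{AD, AZ}, for Galois fields with bounded local degrees at a prime \cite{BZ}, and for the torsion fields of elliptic curves over $\QQ$ \cite{Hab}. It can be lost in a finite extension, since $\QQ^{tr}(i)$ does not have it \cite{AN, ADZ}. Pottmeyer \cite{Pot} proved that a finite extension of $\QQ^{tr}$ has (B) precisely when it does not contain $i$, and deduced that some PAC fields have (B). He noted that in every known example of a finite extension $L/K$ in which (B) is lost, it already fails in $L \cap \QQ^{tr}(i)$, and he left open whether this must be so. Example \ref{cubic} shows that it need not.

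The usual way to enlarge a field without creating points of small height is to make the extension highly ramified and apply Silverman's inequality \cite{Sil}. This is the method of \cite{Wid, Gri, PTW}, and Fehm \cite{Feh} used it to construct a PAC field with the Northcott property; see also \cite{CF}. It is not enough here. We need an extension $F'/F$ with no new small points, such that $F'$ does acquire very small points after composition with a prescribed finite extension of $F$. The discriminant does not tell these two situations apart.

We take $F'$ to be a Galois twist of a radical extension. The model is the sequence $\big(\frac{2+i}{2-i}\big)^{1/N}$ in $\QQ^{tr}(i)$ from \cite[Example 5.3]{ADZ}. In that example the twist is totally real and Schinzel's theorem applies to it. In general we must instead find all the small points of the radical extension, and show that none of the new ones survive the twist. The first task is of the kind considered in R\'emond's conjecture \cite{Rem}. The results of \cite{Amo, CDPT} on that conjecture give bounds for a fixed base field and a fixed group of radicands, whereas our construction has infinitely many steps and requires the same bound at each of them. Theorem \ref{gap} supplies it: if $x^N = t$, where $t \in B$ has enough simple zeros and $N$ is suitably chosen, then every element of $B(x)$ of height at most $1/6$ is a monomial $bx^m$ with $b\in B$. The theorem is uniform in the number field $B$, and allows $h(x)$ to be arbitrarily small.

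The paper proceeds as follows. Section \ref{lower} contains the height estimates. In Section \ref{twist} we construct the twists and prove Theorem \ref{relative}. In Section \ref{examples} we prove Proposition \ref{constraint} and Theorems \ref{realize} and \ref{exists}, and give some examples.

We leave two questions open. Our construction gives no control over Galois closures, and we do not know whether a maximal (B) field can be Galois over $\QQ$. We also do not know whether $\QQ^{ab}$ or $\QQ^{tr}$, which are not lightly ramified, is contained in a maximal (B) field.

\section{Lower bounds in ramified radical extensions}\label{lower}

For a place $w$ of a number field $M$, let $|\cdot|_w$ extend the usual absolute value on the corresponding completion $\QQ_w$ of $\QQ$, and put $d_w = [M_w:\QQ_w]/[M:\QQ]$. Then
\[
h(\alpha) = \sum_w d_w \log \max(1,|\alpha|_w), \qquad \sum_w d_w \log|\alpha|_w = 0 \qquad (\alpha \in M^\times).
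\]
In each argument $M$ is understood to contain all the numbers which occur. We freely use the elementary properties of $h$ and Northcott's theorem \cite[Chapter 1]{BG}. For a prime $\mfp$ of a number field, $v_\mfp$ is the valuation with value group $\ZZ$, and $\Nm \mfp$ is the absolute norm. The group of $N$th roots of unity is $\mu_N$. For any field $K \subseteq \QQbar$ we put
\[
\mcS(K) = \{\alpha \in K : h(\alpha) \leq 1/6\}.
\]

We begin with a standard estimate of the same type as Silverman's inequality.

\begin{lemma}\label{total}
Let $B'/B$ be an extension of number fields in which every prime of $B$ above the rational prime $p$ is totally ramified. Suppose the ramification indices of $B'/\QQ$ above $p$ are at most $R$. Then every $\alpha \in B' \setminus B$ satisfies $2h(\alpha) \geq (\log p)/R - \log 2$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a $B$-embedding of $B'$ with $\sigma\alpha \neq \alpha$, and let $w \mid p$. The restriction of $w$ to $B$ has only one extension to $B'$, so $|\sigma\gamma|_w = |\gamma|_w$ for all $\gamma \in B'$. The residue field extension is trivial. Hence, if $|\alpha|_w \leq 1$, there is $b \in B$ with $|\sigma\alpha - b|_w = |\alpha - b|_w \leq p^{-1/R}$. If $|\alpha|_w > 1$ the same applies to $1/\alpha$. In both cases
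\[
|\alpha - \sigma\alpha|_w \leq p^{-1/R} \max(1,|\alpha|_w)\max(1,|\sigma\alpha|_w).
\]
At the other places this holds with $p^{-1/R}$ replaced by $1$, or by $2$ if $w$ is archimedean. The product formula gives the result.
\end{proof}

For a number field $B$ and $t \in B^\times$, we measure the simple zeros of $t$ by
\begin{equation}\label{lambda}
\lambda_B(t) = \frac{1}{[B:\QQ]} \sum_{\mfp \,:\, v_\mfp(t) = 1} \log \Nm\mfp.
\end{equation}
Suppose that $\lambda_B(t) > 0$ and $x^N = t$. Then $[B(x):B] = N$ by Eisenstein's criterion. For $\alpha \in B(x)$ and $y \in \mu_N$ we write $\alpha_y$ for the image of $\alpha$ under the $B$-embedding $x \mapsto yx$. Our first theorem says that elements of bounded height are rational functions of $x$ of low degree.

\begin{theorem}\label{interp}
Let $B$ be a number field, $t \in B^\times$ and $x^N = t$. Let $n$ be an integer with $1 \leq n \leq N/2$. If $\alpha \in B(x)^\times$ satisfies
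\begin{equation}\label{interphyp}
2h(\alpha) + \log(2n) < \frac{n}{N}\,\lambda_B(t),
\end{equation}
then $\alpha = A(x)/C(x)$ for some nonzero $A, C \in B[X]$ of degree less than $n$.
\end{theorem}

\begin{proof}
By (\ref{interphyp}) we have $\lambda_B(t)>0$, so $x$ has degree $N$ over $B$. It therefore suffices to show that the $2n$ elements $x^i$, $\alpha x^i$ with $0 \leq i < n$ are linearly dependent over $B$. Suppose they are independent. The $N \times 2n$ matrix of their conjugates over $B$ then has rank $2n$. Dividing its columns by the appropriate powers of $x$, we find a set $Y \subseteq \mu_N$ with $2n$ elements for which
\[
\Delta(\alpha) = \det\big(1, y, \dots, y^{n-1}, \alpha_y, \alpha_y y, \dots, \alpha_y y^{n-1}\big)_{y \in Y}
\]
is nonzero. Put $\Pi_w = \prod_{y \in Y}\max(1,|\alpha_y|_w)$. At finite places we have $|\Delta(\alpha)|_w \leq \Pi_w$. At archimedean places Hadamard's inequality gives $|\Delta(\alpha)|_w \leq (2n)^n\,\Pi_w$.

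Now let $w$ lie above a prime $\mfp$ of $B$ with $v_\mfp(t) = 1$. We claim that
\begin{equation}\label{gain}
|\Delta(\alpha)|_w \leq |x|_w^{n^2}\,\Pi_w.
\end{equation}
Expand $\alpha$ in the basis $1,x,\dots,x^{N-1}$, and write each nonzero coefficient as a $\mfp$-unit times a power of $t = x^N$. This expresses $\alpha$ as a finite sum $\sum_k c_k x^k$ with distinct exponents $k \in \ZZ$, where the $c_k \in B$ are $\mfp$-units. Then $\alpha_y = \sum_k c_k x^k y^k$. So $|\alpha_y|_w = |x|_w^{k_{\min}}$ for every $y$, where $k_{\min}$ is the least exponent.

If $|\alpha|_w \leq 1$, then all the exponents are nonnegative. By linearity in the last $n$ columns, $\Delta(\alpha)$ is a sum of terms
\[
c_{k_0}\cdots c_{k_{n-1}}\, x^{k_0 + \dots + k_{n-1}} \det\big(1, y, \dots, y^{n-1}, y^{k_0}, y^{k_1+1}, \dots, y^{k_{n-1}+n-1}\big)_{y \in Y}.
\]
The determinant here is an algebraic integer, and it vanishes unless the $n$ integers $k_i + i$ are distinct and at least $n$. In that case $\sum_i (k_i + i) \geq \sum_i (n+i)$, that is, $\sum_i k_i \geq n^2$. This proves (\ref{gain}) when $|\alpha|_w \leq 1$. When $|\alpha|_w>1$, apply the same argument to $1/\alpha$ and use the identity $\Delta(\alpha) = \pm\Delta(1/\alpha)\prod_{y\in Y}\alpha_y$.

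The sum of $d_w \log|x|_w$ over the places in (\ref{gain}) is $-\lambda_B(t)/N$. Hence the product formula for $\Delta(\alpha)$ gives
\[
0 \leq 2n\,h(\alpha) + n\log(2n) - \frac{n^2}{N}\lambda_B(t),
\]
contrary to (\ref{interphyp}).
\end{proof}

Next we show that a rational function of low degree can take a value of small height at $x$ only if it is a monomial. As in \cite{AD}, we apply the product formula to a congruence between conjugates. Here the congruence does not come from an inertia group. It comes from the shape of the rational function, so nothing has to be assumed about $B$ at the prime $2$.

\begin{theorem}\label{gap}
Let $n$ be a power of $2$, let $\ell = 128n+1$, and let $N = 2n\ell$. Let $B$ be a number field, $t \in B^\times$ and $x^N = t$, and suppose that
\begin{equation}\label{gaphyp}
\lambda_B(t) > 2\ell\left(\tfrac13 + \log(2n)\right).
\end{equation}
Then every nonzero element of $\mcS(B(x))$ has the form $bx^m$, with $b \in B^\times$, $m \in \ZZ$ and $|m| < n$.
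\end{theorem}

\begin{proof}
Let $\alpha \in \mcS(B(x))$ be nonzero. Condition (\ref{gaphyp}) implies (\ref{interphyp}). Thus $\alpha = x^m f(x)$, where $|m| < n$ and $f \in B(X)$ has degree less than $n$ and has neither a zero nor a pole at $0$. We suppose that $f$ is not constant and derive a contradiction.

Let $k$ be the largest power of $2$ for which we can write $f(X) = g(X^k)$ with $g \in B(Z)$. Then $k \deg g < n$, and $g$ is not an even function. Put
\begin{equation}\label{r}
r(Z) = \frac{g(-Z)}{g(Z)} = \prod_c \left(\frac{c+Z}{c-Z}\right)^{\ord_c g},
\end{equation}
where $c$ runs over the zeros and poles of $g$ in $\QQbar^\times$. There are fewer than $2n$ of these. Since $r(0) = 1$ and $r \neq 1$, the function $r(X^k) \in B(X)$ is not constant. Its degree is less than $2n \leq [B(x):B]$. Consequently $\beta = r(x^k)$ is a well-defined element of $B(x)$, and $\beta \neq \pm1$. A primitive $2k$th root of unity $\eta$ belongs to $\mu_N$, and $\beta = \eta^{-m}\alpha_\eta/\alpha$. Therefore
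\begin{equation}\label{hbeta}
h(\beta) \leq 2h(\alpha) \leq 1/3.
\end{equation}

Fix a place $w \mid 2$. Call $y \in \mu_N$ \emph{bad} if $|c - (yx)^k|_w < |x^k|_w$ for one of the numbers $c$ in (\ref{r}). If $y$ and $y'$ satisfy this for the same $c$, then $|(y/y')^k - 1|_w < 1$. So the order of $y/y'$ is a power of $2$, and $y/y' \in \mu_{2n}$ because $\ell$ is odd. Hence at most $4n^2$ elements of $\mu_N$ are bad. If $y$ is not bad and $z = (yx)^k$, then
\[
\left|\frac{c+z}{c-z} - 1\right|_w = \frac{|2z|_w}{|c-z|_w} \leq |2|_w
\]
for every $c$. The numbers $u$ with $|u-1|_w \leq |2|_w$ form a group, so $|\beta_y - 1|_w \leq |2|_w$, and thus $|\beta_y^2 - 1|_w \leq 1/4$.

For all other pairs $(w,y)$ we use the bound $|\beta_y^2-1|_w \leq \max(1,|\beta_y|_w)^2$, with an extra factor $2$ when $w$ is archimedean. The product formula for the nonzero number $\prod_{y \in \mu_N}(\beta_y^2-1)$ gives
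\[
0 \leq N\log 2 + 2N h(\beta) - (N - 4n^2)\log 4.
\]
It follows that
\[
2h(\beta) \geq \left(1 - \frac{4n}{\ell}\right)\log 2 > \frac{31}{32}\log 2 > \frac23,
\]
which contradicts (\ref{hbeta}).
\end{proof}

\section{Twisting radicals and the proof of Theorem \ref{relative}}\label{twist}

The following proposition adds small points in exactly those subextensions of a Galois extension which are selected by a given representation.

\begin{proposition}\label{step}
Let $F$ be lightly ramified, and let $E/F$ be a finite Galois extension with group $G$. Let $\rho$ be an irreducible representation of $G$ over $\QQ$, and let $\varepsilon > 0$. There is a finite extension $F'/F$ with $F' \cap E = F$ such that the following hold for every subgroup $H \leq G$, with fixed field $L = E^H$.
\begin{enumerate}
\item[(a)] If $\rho^H = 0$, then $\mcS(LF') = \mcS(L)$.
\item[(b)] If $\rho^H \neq 0$, then some $\gamma \in LF' \setminus L$ satisfies $0 < h(\gamma) < \varepsilon$.
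\end{enumerate}
The field $F'$ is lightly ramified, and if $E \subseteq \RR$ we can take $F' \subseteq \RR$.
\end{proposition}

\begin{proof}
Composition with a number field does not change ramification indices above a rational prime which is unramified in that number field. So every finite extension of $F$ is lightly ramified, with the same integer $e$ as in Definition \ref{light}.

Choose a number field $F_0 \subseteq F$ and a Galois extension $E_0/F_0$ such that $E = E_0F$ and restriction identifies $G$ with $\Gal(E_0/F_0)$. There is an infinite set $\mcP$ of rational primes which do not divide $e$, are unramified in $E_0$, and have ramification indices dividing $e$ in all number fields inside $E$. Put
\[
d = 2\cdot[E_0:\QQ]!, \qquad D = de+1,
\]
and fix $p \in \mcP$ with $\log p > eD(\frac13 + \log 2)$. Fix a left ideal $I \subseteq \ZZ[G]$ with $I \otimes \QQ \cong \rho$. For each $H$ with $\rho^H \neq 0$, fix a nonzero element $m_H \in I^H$. Finally, let $q \in \mcP \setminus\{p\}$ be large. The implied constants below do not depend on $q$.

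\medskip
\emph{Step 1: an auxiliary extension.} The purpose of this step is to make a prime above $q$ split completely, without adding small points. Let $Q \in \ZZ[X]$ be monic of degree $d$ and irreducible modulo $q$. Choose a monic $P \in \ZZ[X]$ of degree $D$ with
\[
P \equiv X^D + p \pmod{p^2}, \qquad P \equiv X(Q^e + q) \pmod{q^2},
\]
all of whose other coefficients lie in $[-p^2q^2, 0)$. Its roots have absolute value at most $1+p^2q^2$. As $P(0)<0$, it has a real root $s$.

Let $B \subseteq E$ be a number field, and let $v$ be a valuation of $B(s)$ with $v(p) = 1$. Then $v(s) = 1/D$ and $v(B^\times) \subseteq \frac1e\ZZ$. Since $\gcd(D,e)=1$, the extension $B(s)/B$ has degree $D$ and is totally ramified at all primes above $p$. Lemma \ref{total}, with $R = eD$, now shows that
\begin{equation}\label{nonew}
\mcS(E(s)) = \mcS(E).
\end{equation}
Moreover $P$ is irreducible over $E$. So the action of $G$ extends to $E(s)$, fixing $s$, and $E_0(s)/F_0(s)$ is Galois with group $G$.

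By Hensel's lemma, $P$ is the product over $\ZZ_q$ of a linear factor and a monic factor $P_1 \equiv Q^e + q \pmod{q^2}$, and the two are coprime modulo $q$. The ring $\ZZ_q[X]/(P_1)$ is local with maximal ideal $(q,Q)$, and in it $Q^e$ is a unit times $q$. It is thus a discrete valuation ring with ramification index $e$ and residue degree $d$. Let $\mfq$ be the corresponding prime of $\QQ(s)$. We also see that the order $\ZZ[s]$ is maximal at $q$. Since $q$ is unramified in $E_0$, the order $\mcO_{E_0}[s] \cong \mcO_{E_0}\otimes\ZZ[s]$ of $E_0(s)$ is maximal at $q$ as well.

The completion $\QQ(s)_\mfq$ contains the unramified extension of $\QQ_q$ of degree $d$, and hence every completion of $E_0$ above $q$. Therefore $\mfq$ splits completely in $E_0(s)$. Fix a prime $\mfQ$ of $E_0(s)$ above $\mfq$. The primes $g\mfQ$, for $g \in G$, are distinct and lie above $\mfq$. Their ramification index over $\QQ$ is $e$, and $q \nmid e$. By Abhyankar's lemma they are unramified in every number field between $E_0(s)$ and $E(s)$. Put
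\[
\lambda = \frac{\log\Nm\mfQ}{[E_0(s):\QQ]} = \frac{d\log q}{D\,[E_0:\QQ]}.
\]

\medskip
\emph{Step 2: the radicals.} By the Chinese remainder theorem there is an algebraic integer $t \in E_0(s)$ with $v_\mfQ(t) = 1$ and $v_{g\mfQ}(t) = 0$ for all $g \neq 1$. These conditions depend only on $t$ modulo $q^2$. Since $\mcO_{E_0}[s]$ is maximal at $q$, we may take $t = \sum_{i,j} a_{ij}\omega_is^j$. Here $(\omega_i)$ is a fixed integral basis of $E_0$, $0 \leq j<D$, and the $a_{ij}$ are integers in $[0,q^2)$. All conjugates of $t$ then have absolute value at most $q^{O(1)}$. Adding a suitable multiple of $q^2$, we can keep this bound and make all real conjugates of $t$ positive. In particular $h(t) = O(\lambda)$. The element $t_g = g(t)$ has a simple zero at $g\mfQ$, and is a unit at $g'\mfQ$ for $g' \neq g$.

Let $n$ be the largest power of $2$ not exceeding $\lambda^{2/3}$, and put $\ell = 128n+1$ and $N = 2n\ell$. Then $N \asymp \lambda^{4/3}$ and $\lambda \asymp \log q$. So for large $q$ we have
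\begin{equation}\label{params}
\lambda > 2\ell\left(\tfrac13 + \log(2n)\right), \qquad |G|\,n \leq N < q, \qquad h(t)/N = O(\lambda^{-1/3}).
\end{equation}
Choose $x_g$ with $x_g^N = t_g$, taking $x_g$ real if $t_g$ is real. Put
\[
\Omega = E(s)(x_g : g \in G), \qquad \Omega_g = E(s)(x_{g'} : g' \neq g).
\]
Since $q \nmid N$ and $t_{g'}$ is a unit at $g\mfQ$ for $g' \neq g$, the prime $g\mfQ$ is unramified in every number field $B$ with $E_0(s) \subseteq B \subseteq \Omega_g$. For all such $B$ we therefore have
\begin{equation}\label{lambdaB}
\lambda_B(t_g) \geq \lambda.
\end{equation}
In particular $X^N - t_g$ is irreducible over $\Omega_g$, and so $[\Omega:E(s)] = N^{|G|}$. For $m = \sum_g m_g g \in \ZZ[G]$ write $x^m = \prod_g x_g^{m_g}$. The line $E(s)\,x^m$ depends only on $m$ modulo $N$, and
\begin{equation}\label{grading}
\Omega = \bigoplus_{m \in \ZZ[G]/N\ZZ[G]} E(s)\,x^m.
\end{equation}

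We claim that every nonzero $\alpha \in \mcS(\Omega)$ has the form
\begin{equation}\label{monomial}
\alpha = a\,x^m, \qquad a \in E(s)^\times, \quad |m_g| < n \text{ for all } g \in G.
\end{equation}
Indeed, for each $g$ there is a number field $B$ as in (\ref{lambdaB}) with $\alpha \in B(x_g)$. By (\ref{params}) and Theorem \ref{gap}, we have $\alpha \in \Omega_g\,x_g^{m_g}$ for some integer $m_g$ with $|m_g| < n$. The space $\Omega_g\,x_g^{m_g}$ is the sum of those lines in (\ref{grading}) whose index has $g$-coordinate congruent to $m_g$. Intersecting over all $g$ leaves a single line, which proves the claim.

\medskip
\emph{Step 3: the twist.} We have $\Omega \cong E(s)[X_g : g \in G]/(X_g^N - t_g : g \in G)$ and $g(t_{g'}) = t_{gg'}$. Hence the action of $G$ on $E(s)$ extends to an action on $\Omega$ with $g(x^m) = x^{gm}$. The sum
\[
E' = \sum_{m \in I} E(s)\,x^m
\]
is a $G$-stable subfield of $\Omega$. We define $F'$ to be its fixed field. Then $F'/F$ is finite, $F' \cap E = F$, and $E'/F'$ is Galois with group $G$. The subgroup fixing $LF'$ is the subgroup fixing $L$, so $LF' = (E')^H$. If $E \subseteq \RR$, then $\Omega \subseteq \RR$.

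Suppose that $\rho^H \neq 0$, and let $\gamma = x^{m_H} \in LF'$. By (\ref{params}) we have $h(\gamma) = O(\lambda^{-1/3})$, which is less than $\varepsilon$ for large $q$. Also $m_H \not\equiv 0 \pmod N$ for large $q$, so $\gamma \notin L$ by (\ref{grading}). If the $g$-coordinate of $m_H$ is nonzero, then $\gamma^N$ is not a unit at $g\mfQ$, so $h(\gamma) > 0$. This proves (b).

Suppose that $\rho^H = 0$, so that $\nu = \sum_{\sigma \in H}\sigma$ annihilates $I$. Let $\alpha \in \mcS(LF')$ be nonzero, and write it as in (\ref{monomial}). Since $\alpha \in E'$, we have $m \in I + N\ZZ[G]$. Since $\alpha$ is fixed by $H$, we have $\sigma m \equiv m \pmod N$ for all $\sigma \in H$. Hence
\[
|H|\,m \equiv \nu m \equiv 0 \pmod N.
\]
The coordinates of $|H|\,m$ are less than $|G|\,n \leq N$ in absolute value, so $m = 0$. Thus $\alpha \in E(s)$, and (\ref{nonew}) gives $\alpha \in E^H = L$. This proves (a).
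\end{proof}

\begin{proof}[Proof of Theorem \ref{relative}]
Let $\beta_1,\beta_2,\dots$ be a sequence in which every algebraic number occurs infinitely often. We construct a tower of finite extensions $F = F_1 \subseteq F_2 \subseteq \cdots$. If $\beta_j \in F_j$, put $F_{j+1} = F_j$.

Otherwise let $E$ be the Galois closure of $F_j(\beta_j)$ over $F_j$, let $G = \Gal(E/F_j)$, and let $H \neq G$ be the stabilizer of $\beta_j$. The permutation representation $\QQ[G/H]$ has a nontrivial irreducible constituent $\rho$. It satisfies $\rho^G = 0$, and $\rho^H \neq 0$ by Frobenius reciprocity. Proposition \ref{step} gives a finite extension $F_{j+1}/F_j$ with $\mcS(F_{j+1}) = \mcS(F_j)$, and an element
\[
\gamma_j \in F_{j+1}(\beta_j) \setminus F_j(\beta_j) \quad\text{with}\quad 0 < h(\gamma_j) < \frac{1}{j+6}.
\]

Let $K = \bigcup_j F_j$. Then $\mcS(K) = \mcS(F)$, which is the first assertion. No $\gamma_j$ belongs to $K$, because $\gamma_j \notin F$ and $h(\gamma_j) < 1/6$. Now let $K \subsetneq L \subseteq \QQbar$ and choose $\beta \in L\setminus K$. For each of the infinitely many $j$ with $\beta_j = \beta$ we have $\gamma_j \in L \setminus K$. Thus $L/K$ is not Bogomolov, and in particular $L$ does not have (B). If $F$ has (B), then so does $K$, and $K$ is a maximal (B) field.
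\end{proof}

\begin{remark}\label{sharp}
For every $c > \log 2$, a maximal (B) field $K$ has infinitely many elements of height less than $c$. To see this, note that $K$ does not contain all the numbers $2^{1/2^j}$, so it has a quadratic extension $L$. Let $\sigma$ generate $\Gal(L/K)$. If $\alpha \in L$ has sufficiently small positive height, then $\alpha\cdot\sigma\alpha \in K$ is a root of unity. So $\beta = \alpha/\sigma\alpha$ has height $2h(\alpha)$, and $\beta + \beta^{-1}$ is an element of $K$ of height at most $\log 2 + 4h(\alpha)$. Letting $h(\alpha)$ tend to $0$ gives infinitely many such elements.
\end{remark}

\section{The proof of Theorem \ref{realize} and examples}\label{examples}

\begin{proof}[Proof of Proposition \ref{constraint}]
Let $\Sigma$ consist of those $\rho \in \Irr(G_K)$ such that $\rho^{G_{L'}} = 0$ for every finite extension $L'/K$ with (B). One implication holds by definition. For the other, let $L/K$ be finite with $\rho^{G_L} = 0$ for all $\rho \in \Sigma$. Then there are finite extensions $L_1 = K, L_2,\dots,L_r$ of $K$, all with (B), such that each irreducible constituent of $\QQ[G_K/G_L]$ has a nonzero vector fixed by some $G_{L_i}$.

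Let $G$ be the group of a finite Galois extension of $K$ containing $L$ and all the $L_i$. Let $\nu, \nu_i \in \ZZ[G]$ be the sums of the elements of the subgroups fixing $L$ and $L_i$, respectively. Every irreducible $\QQ[G]$-module which is annihilated by all the $\nu_i$ is annihilated by $\nu$. As $\QQ[G]$ is semisimple, $\nu$ lies in the two-sided ideal generated by the $\nu_i$. Thus
\[
k\nu = \sum_j a_j\nu_{i_j}b_j
\]
for some integer $k \geq 1$ and finitely many $a_j,b_j \in \ZZ[G]$. Let $\ZZ[G]$ act multiplicatively. For $\alpha \in L^\times$, the element $(\nu_{i_j}b_j)(\alpha)$ lies in $L_{i_j}$, and its height is at most a constant multiple of $h(\alpha)$. If $h(\alpha)$ is small enough, all these elements are roots of unity. Then so is $(k\nu)(\alpha)$, which is a positive power of $\alpha$. Hence $L$ has (B).
\end{proof}

Now let $\Phi$ be free profinite of countably infinite rank. It has countably many open subgroups, and every finite embedding problem for $\Phi$ has a surjective solution \cite[Section 24.8]{FJ}. We build $K$ and the isomorphism $\Phi \cong G_K$ together, by a back-and-forth argument like the one in the proof of Iwasawa's freeness theorem.

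A \emph{stage} is a number field $E$ with a continuous action of $\Phi$ by field automorphisms. A stage $E'$ \emph{extends} $E$ if $E \subseteq E'$ and the two actions agree on $E$. We write $E^U$ for the fixed field of a subgroup $U \leq \Phi$. Thus $E/E^\Phi$ is Galois, and $\Phi$ maps onto its group. If $F'$ is a finite extension of $F = E^\Phi$ with $F' \cap E = F$, then $\Gal(EF'/F') \cong \Gal(E/F)$. This makes $EF'$ a stage extending $E$, with $(EF')^U = E^UF'$.

The use of the theorems of Northcott and Hilbert in the next lemma follows the proof of \cite[Proposition 8]{CF}.

\begin{lemma}\label{moves}
Let $E$ be a stage. Each of the following can be achieved by a stage $E'$ extending $E$.
\begin{enumerate}
\item[(i)] A given open normal subgroup $W$ of $\Phi$ contains the kernel of the action on $E'$, and $\mcS(E') = \mcS(E)$.
\item[(ii)] A given absolutely irreducible $f \in \QQ[X,Y]$ has a zero with coordinates in $(E')^\Phi$, and $\mcS(E') = \mcS(E)$.
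\item[(iii)] A given $\beta \in \QQbar$ lies in $E'$, and $(E')^U = E^U$ for every subgroup $U$ containing the kernel of the action on $E$.
\item[(iv)] Let $\varepsilon > 0$ be given, and let $\rho \in \Irr(\Phi)$ factor through $\Gal(E/E^\Phi)$. For every subgroup $U$ with $\rho^U = 0$ we have $\mcS((E')^U) = \mcS(E^U)$. For every subgroup $U$ with $\rho^U \neq 0$, the field $(E')^U$ has an element of height in $(0,\varepsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F = E^\Phi$, and let $\varphi : \Phi \to \Gal(E/F)$ be the action. For $k \geq 1$, let $E_{(k)}$ be generated over $E$ by all algebraic numbers of height at most $1/6$ and degree at most $k$ over $E$. This is a number field by Northcott's theorem. If $[E':E] \leq k$ and $E' \cap E_{(k)} = E$, then $\mcS(E') = \mcS(E)$.

(i) Let $k = [\Phi:W]$, and let $\iota : \Phi \to S_k$ be the action on $\Phi/W$. By Hilbert's irreducibility theorem, some polynomial of degree $k$ in $\QQ[X]$ has Galois group $S_k$ over $E_{(k!)}$. Let $E'$ be its splitting field over $E$. Then $E' \cap E_{(k!)} = E$ and $\Gal(E'/F) \cong \Gal(E/F) \times S_k$. Let $\Phi$ act on $E'$ through $(\varphi,\iota)$.

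(ii) Exchanging the variables if necessary, assume that $k = \deg_Y f \geq 1$. By Hilbert's irreducibility theorem there is $u \in \QQ$ such that $f(u,Y)$ is irreducible of degree $k$ over $E_{(k)}$. Let $z$ be a root. Then $F(z) \cap E = F$ and $E(z) \cap E_{(k)} = E$. So we take $F' = F(z)$ and $E' = EF'$.

(iii) Let $E'$ be the Galois closure of $E(\beta)$ over $F$, and lift $\varphi$ to a continuous surjection $\Phi \to \Gal(E'/F)$. This maps $\ker\varphi$ onto $\Gal(E'/E)$. Hence $(E')^U \subseteq E$ whenever $U \supseteq \ker\varphi$.

(iv) Take $E' = EF'$, where $F'$ is given by Proposition \ref{step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realize}]
Enumerate $\Irr(\Phi)$ as $\rho_1,\rho_2,\dots$. Arrange the following countably many operations from Lemma \ref{moves} in a sequence:
\begin{itemize}
\item operation (i) for every $W$, (ii) for every $f$, and (iii) for every $\beta$;
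\item for each $\rho_i \in \Sigma$ and each integer $j \geq i$, operation (iv) with $\rho = \rho_i$ and $\varepsilon = 1/j$;
\item for each $\rho_i \notin \Sigma$, a single operation (iv) with $\rho = \rho_i$ and $\varepsilon = 1/i$.
\end{itemize}
Before each operation (iv) insert operation (i) with $W = \ker\rho$, so that (iv) can be carried out. Starting from $E_1 = \QQ$, we obtain stages $E_1 \subseteq E_2 \subseteq \cdots$.

By (iii) the union of the $E_j$ is $\QQbar$. So $\Phi$ acts continuously on $\QQbar$, and by (i) it acts faithfully. Let $K$ be the fixed field. As $\Phi$ is compact, Galois theory shows that $\Phi \to G_K$ is an isomorphism. By (ii), every absolutely irreducible plane curve over $\QQ$ has a $K$-rational point. Since $K/\QQ$ is algebraic, this implies that $K$ is PAC \cite[Theorem 11.2.3]{FJ}.

Let $L$ be an algebraic extension of $K$ and put $U = G_L$, so that $L = \bigcup_j E_j^U$. Once the kernel of the action on $E_j$ is contained in $U$, the set $\mcS(E_j^U)$ can be enlarged only by an operation (iv) with $\rho^U \neq 0$. For $U = \Phi$ there is no such operation, and the condition on the kernel holds from the start. Hence $\mcS(K) = \mcS(\QQ) = \{0,\pm1\}$, which is (a).

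Suppose that $U$ is open and that $\rho^U = 0$ for all $\rho \in \Sigma$. By (i), the condition on the kernel holds for all large $j$. The $\rho \in \Irr(\Phi)$ with $\rho^U \neq 0$ are constituents of $\QQ[\Phi/U]$, so there are finitely many of them. Each is used in only one operation (iv). Hence $\mcS(L) = \mcS(E_j^U)$ for some $j$. This set is finite, so $L$ has (B).

If $\rho^U \neq 0$ for some $\rho \in \Sigma$, then the operations (iv) for this $\rho$ give elements of $L$ of arbitrarily small positive height.

Finally, suppose that $U$ has infinite index. As $W$ runs over the open normal subgroups of $\Phi$, the representations $\QQ[\Phi/UW]$ have unbounded dimension. An irreducible representation $\rho$ occurs in each of them at most $\dim\rho$ times, and only if $\rho^U \neq 0$. So $\rho_i^U \neq 0$ for infinitely many $i$. For each such $i$ the field $L$ has an element of height in $(0,1/i)$. Thus $L$ does not have (B), and (b) is proved.
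\end{proof}

\begin{proof}[Proof of Theorem \ref{exists}]
Take $\Sigma = \Irr(\Phi)$ in Theorem \ref{realize}. If $L \neq K$ is a finite extension of $K$, then $\QQ[G_K/G_L]$ has a nontrivial irreducible constituent $\rho$, and $\rho^{G_L} \neq 0$. So no proper algebraic extension of $K$ has (B).
\end{proof}

\begin{example}[No maximal (B) field above $K$]\label{nomax}
Let $\Phi_0$ be a closed normal subgroup of $\Phi$. Apply Theorem \ref{realize} with $\Sigma$ equal to the set of $\rho \in \Irr(\Phi)$ which are nontrivial on $\Phi_0$. An open subgroup $U$ satisfies $\rho^U = 0$ for all $\rho \in \Sigma$ exactly when $\Phi_0$ acts trivially on $\QQ[\Phi/U]$, that is, when $U \supseteq \Phi_0$. So the algebraic extensions of $K$ with (B) are precisely the finite subextensions of one Galois extension of $K$, whose group is $\Phi/\Phi_0$.

If $\Phi/\Phi_0 \cong \ZZ_2$, these fields form a strictly increasing infinite chain. Then $K$ has (B) but is contained in no maximal (B) field. If $\Phi_0$ is trivial, then every finite extension of $K$ has (B) and no infinite algebraic extension does.
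\end{example}

\begin{example}[Losing (B) in a real cubic extension]\label{cubic}
Let $E = \QQ(\cos(2\pi/7))$, and let $\rho$ be the two-dimensional irreducible rational representation of $\Gal(E/\QQ) \cong \ZZ/3\ZZ$. Put $F_1 = \QQ$. Given a number field $F_j \subseteq \RR$ with $F_j \cap E = \QQ$, apply Proposition \ref{step} to $EF_j/F_j$, $\rho$ and $\varepsilon = 1/j$. This gives a number field $F_{j+1} \subseteq \RR$ with $F_{j+1} \cap E = \QQ$.

The field $K = \bigcup_j F_j$ satisfies $\mcS(K) = \{0,\pm1\}$, while its cyclic cubic extension $L = KE$ does not have (B). Since $L \subseteq \RR$, the field $L \cap \QQ^{tr}(i)$ is contained in $\QQ^{tr}$, and so has (B) by \cite{Sch}. Thus the loss of (B) in $L/K$ is not explained by the small points of $\QQ^{tr}(i)$. This answers the question from \cite{Pot} recalled in the introduction.
\end{example}

\end{document}
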